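\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\pt}{{[\mathrm{pt}]}}
\newcommand{\an}{{\mathrm{an}}}

\begin{document}

\title{Teichm\"uller spaces for singular stable varieties}
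\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Removing automorphisms: the case of curves}
The stack $\cM_g$ is the quotient of a complex manifold, Teichm\"uller space, by a discrete group. Equivalently, the automorphism group of each curve injects into $\pi_1(\cM_g)$. A stack with this property is called \emph{developable}. The compactification $\overline{\cM}_g$ is simply connected, so it is not developable. Its boundary strata are, because they are finite quotients of products of the stacks $\cM_{h,n}$. Thus automorphisms of stable curves can be removed by a marking, provided the singularities are not allowed to change.

The classical proof uses homology: a nontrivial automorphism of a curve of genus at least two acts nontrivially on $H_1$.

\subsection{The problem in higher dimensions}
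Stable varieties and stable pairs have proper Deligne--Mumford moduli stacks \cite{Kollar}. Abramovich and Hassett \cite{AH} described the families of stable varieties as flat families of orbifolds, their \emph{twisted varieties}. We ask which parts of these moduli stacks have a Teichm\"uller space.

The proof for curves breaks down at once. Even a smooth surface of general type may have automorphisms acting trivially on integral cohomology \cite{CF}. Whether such an automorphism can be smoothly isotopic to the identity is a question of Catanese \cite{Catanese,CL}. Singularities add a second difficulty. A stable variety may be rational, and an automorphism may then be a Hamiltonian diffeomorphism of a resolution. The positivity of the canonical class is visible only through the discrepancies.

We show that the answer is nevertheless the same as for curves. Call a family of stable pairs \emph{equisingular} if it has a simultaneous log resolution (Definition \ref{Def:equi}).

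\begin{theorem}\label{Th:main}
Let $S$ be a connected reduced separated Deligne--Mumford stack of finite type over $\CC$, and let $(X,\Delta)\to S$ be an equisingular family of stable pairs. Assume that $\Aut(s)$ acts faithfully on $X_s$ for each $s\in S(\CC)$. Then
$$\Aut(s)\ \longrightarrow\ \pi_1(S^\an,s)$$
is injective for each $s$. Consequently the universal cover $T$ of $S^\an$ is a complex space, and $S^\an=[T/\Gamma]$ with $\Gamma=\pi_1(S^\an)$ acting properly discontinuously.
\end{theorem}

The dimension, the rational coefficients of $\Delta$ and the semilog canonical singularities are arbitrary, and $S$ may be singular. Faithfulness is automatic for a substack of the moduli stack. The space $T$ then carries a universal family of marked objects of $S$, a marking being a trivialization of the $\Gamma$-torsor pulled back from $T\to S^\an$.

Every moduli stack of stable pairs has a finite stratification with equisingular strata, and every locally trivial family is equisingular (Proposition \ref{Prop:loctriv}). Here are two consequences. The second does not mention stacks.

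\begin{corollary}\label{Cor:twisted}
In the stack $\cK^\omega_\CC$ of canonically polarized twisted varieties of \cite{AH}, each connected component of the open substack of smooth twisted varieties is the quotient of a complex space by a discrete group.
\end{corollary}

\begin{corollary}\label{Cor:product}
Consider a locally trivial family of stable pairs over a simply connected complex variety $S$. If the fibers over a connected subvariety $S'\subset S$ are all isomorphic, then the family over $S'$ is a product.
\end{corollary}

\subsection{Twisted curves and ages}
Suppose that the loop defined by an automorphism $g\ne 1$ bounds a disc in $S$. Two copies of the disc give a trivial bundle over the sphere, whose fiber is a log resolution $(Y,D)$. The number of constant sections through a point is one. We cut the sphere along two circles near the equator and keep the point in the middle. The middle piece is algebraic: it is $[Y\times\PP^1/\langle g\rangle]$. It must have a nonzero Gromov--Witten invariant counting twisted rational curves through a point, with two twisted markings.

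If $K_Y$ were nef, the positive ages of these markings would make the virtual dimension negative. To use the ampleness of the log canonical class instead, we replace $Y$ by its root stack of large order along $D$. The canonical class of this stack is big but in general not nef, and curves inside $D$ spoil the dimension count.

Our main technical result, Theorem \ref{Th:vanishing}, shows that the invariants vanish anyway. We give each insertion a weight made of its degree, its age and the log discrepancies. A nonzero invariant with a point condition needs at least \emph{three} insertions that are light for this weight. This statement survives degeneration to the normal cone of a boundary divisor, and so can be proved by induction.

\subsection{Earlier work}
For level structures of cohomological origin see \cite{JL}, and for Teichm\"uller spaces defined by smooth isotopy see \cite{Catanese}. The closest result known to us is the theorem of Atallah and Shelukhin \cite{AS} that a closed negatively monotone symplectic manifold has no nontrivial Hamiltonian diffeomorphism of finite order. The case of Theorem \ref{Th:main} with smooth fibers and $\Delta=0$ can be deduced from it. Our contribution is the case of singular varieties and pairs.

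Several ideas are borrowed. Gluing a fibration to its mirror image and counting sections comes from Seidel \cite{Seidel}. Root stacks were used for tangency conditions by Cadman \cite{Cadman}. Their invariants for large root order, including negative contact orders and several divisors, are studied in \cite{ACW,FWY,TY}. The triangular comparison of absolute and relative invariants follows \cite{MP,HLR}; for orbifolds see \cite{CDH}. McLean \cite{McLean} related discrepancies to indices of Reeb orbits, which is the role they play in our weight.

\subsection{This paper}
Section \ref{Sec:equi} discusses equisingular families. Section \ref{Sec:GW} states the facts of orbifold Gromov--Witten theory that we use. The most substantial is the symplectic degeneration formula of \cite{CLSZ}. The vanishing theorem is proved in Section \ref{Sec:vanishing} and applied to families over a disc in Section \ref{Sec:disc}. The results stated above are deduced in Section \ref{Sec:Teich}.

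Our result falls short of the classical one in one respect: the covering $T\to S^\an$ may be infinite. We obtain a \emph{finite} level structure only when $\Gamma$ is residually finite (Corollary \ref{Cor:finite}).

\subsection{Conventions}
We work over $\CC$. A \emph{stable pair} is a projective semilog canonical pair $(X,\Delta)$, with $\Delta$ an effective $\QQ$-divisor and $K_X+\Delta$ ample. Families are as in \cite{Kollar}; in particular $K_{X/S}+\Delta$ is $\QQ$-Cartier. For fundamental groups and coverings of stacks we follow \cite{Noohi}. Homology and cohomology have rational coefficients. Orbifolds may have nontrivial generic stabilizer.

\section{Equisingular families}\label{Sec:equi}

\subsection{Simultaneous resolutions}
An \emph{snc family} is a smooth projective morphism $Y\to S$ with a divisor $D\subset Y$ of the following kind: \'etale locally on $S$, it is a sum of divisors all of whose intersections are smooth over $S$ of the expected dimension. The fibers need not be connected.

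\begin{definition}
A projective snc pair $(Y,\sum D_i)$ is \emph{positive} if there are rational numbers $a_i\ge0$ such that
$$P\ =\ K_Y+\sum(1-a_i)D_i$$
is ample.
\end{definition}
The $a_i$ may be larger than $1$. As ampleness is open, we can always arrange that $a_i>0$.

\begin{definition}\label{Def:equi}
A family of stable pairs $(X,\Delta)\to S$ over a reduced base is \emph{equisingular} if there are an snc family $(Y,D)\to S$ and an $S$-morphism $\pi:Y\to X$ such that
\begin{enumerate}
\item each $\pi_s$ is birational, and $D_s$ contains the exceptional divisors and the divisors lying over the components of $\Delta_s$ and of the double locus of $X_s$;
\item $-E$ is $\pi$-ample for some effective combination $E$ of components of $D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:positive}
In this situation each $(Y_s,D_s)$ is positive. If $S$ is of finite type, then $M=k\pi^*(K_{X/S}+\Delta)-E$ is a relatively ample line bundle for $k$ large and divisible.
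\end{lemma}
\begin{proof}
The second statement is clear. Write $K_{Y_s}+D_s=\pi_s^*(K_{X_s}+\Delta_s)+\sum a_i'D_i$. The $a_i'$ are log discrepancies, so they are nonnegative. The ample class $M_s/k$ equals $K_{Y_s}+D_s-\sum a_i'D_i-E_s/k$.
\end{proof}

\subsection{Locally trivial families}
A family is \emph{locally trivial} if, \'etale locally on $X$ near each fiber $X_s$, it is isomorphic over $S$ to $(X_s,\Delta_s)\times S$. The following is standard; compare \cite{BL}.

\begin{proposition}\label{Prop:loctriv}
Let $(X,\Delta)\to S$ be a family of stable pairs, with $S$ reduced and of finite type.
\begin{enumerate}
\item $S$ is a finite union of locally closed substacks over which the family is equisingular.
\item If the family is locally trivial then it is equisingular. The resolution can be chosen compatibly with base change and with isomorphisms of families.
\end{enumerate}
\end{proposition}
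\begin{proof}
We use functorial log resolution \cite{BM,Temkin}. It assigns to a reduced pair a sequence of blowups with smooth centers, compatible with \'etale morphisms up to empty blowups. At the end the variety is smooth, and the preimage of the union of the singular locus and the boundary is an snc divisor. A suitable combination of the exceptional divisors of the blowups gives $E$.

For (1), resolve the total space over a smooth dense open substack of $S$. Then use generic smoothness and noetherian induction.

For (2), work near $s$ and choose an \'etale covering $U\to X$ with an \'etale morphism of pairs $U\to X_s\times S$. For $s'$ near $s$, both maps from $U_{s'}$ are surjective, so the resolutions of $X_{s'}$ and $X_s$ correspond step by step. Let $C\subset X_s$ be the first center, and pull $C\times S$ back to $U$. Its two preimages in $U\times_XU$ are reduced and have the same points. Hence it descends to a center in $X$, smooth over $S$. The blowup is again locally trivial, and we continue in the same way.
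\end{proof}

\section{Gromov--Witten invariants of orbifolds}\label{Sec:GW}

We need only invariants of connected curves of genus zero, without descendants. The absolute theory is in \cite{CR}, and the relative theory and the degeneration formula are in \cite{CLSZ}. Their algebraic counterparts are \cite{AGV,AF}. We use the symplectic versions throughout.

\subsection{Insertions}
Let $Z$ be a compact symplectic orbifold of complex dimension $\nu$. A \emph{sector} $\gamma$ is a connected component $Z_\gamma$ of its inertia orbifold. Suppose the corresponding group element acts on the fiber of a complex vector bundle $V$ with eigenvalues $e^{2\pi i\theta_j}$, where $0\le\theta_j<1$. We put $\age_\gamma(V)=\sum\theta_j$.

An \emph{insertion} is a pair $\tau=(\gamma,\delta)$, where $\delta\in H^{2|\delta|}(Z_\gamma)$ and $|\delta|\in\frac12\ZZ$. For a smooth divisor $H$, possibly disconnected, we set
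$$\deg\tau=|\delta|+\age_\gamma(T_Z),\qquad \alpha_H(\tau)=\age_\gamma(\cO(H))\in[0,1).$$
The sector lies in $H$ if and only if $\alpha_H(\tau)\ne0$. The class of a point in the untwisted sector is written $\pt$.

An invariant of $(Z,H)$ has \emph{ordinary} insertions, which satisfy $\alpha_H=0$, and \emph{relative} insertions. A relative insertion is a class on a sector of $H$, together with a contact order $\ell>0$ congruent to $\alpha_H$ modulo $\ZZ$. In the class $\beta$, the contact orders along a component $H'$ of $H$ add up to $H'\cdot\beta$. Put
$$e(\tau)=\deg\tau-\alpha_H(\tau).$$
For a relative insertion this is $|\delta|+\age_\gamma(T_H)$. Absolute invariants are the case $H=\emptyset$.

\subsection{Constraints}\label{Sec:constraints}
Suppose that an invariant of $(Z,H)$ in class $\beta$, with insertions $\tau_j$ of either kind, is nonzero. The formula for the virtual dimension says that
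\begin{equation}\label{Eq:dim}
\sum_j\big(e(\tau_j)-1\big)\ =\ \nu-3-(K_Z+H)\cdot\beta.
\end{equation}
For every line bundle $L$ on $Z$, the degree of $L$ on a twisted curve satisfies
\begin{equation}\label{Eq:cong}
L\cdot\beta\ \equiv\ \sum_j\age_{\gamma_j}(L)\pmod\ZZ.
\end{equation}
The class $\beta$ has nonnegative symplectic area. If $(Z,H)$ is K\"ahler, then $\beta$ is \emph{effective}: it is zero or the class of a holomorphic twisted curve.

The invariants do not change under symplectic deformation. When the moduli space is unobstructed, they are computed by integrating over it.

\subsection{The degeneration formula}\label{Sec:degeneration}
Suppose a symplectic cut divides $Z$ into $Z^+$ and $Z^-$, glued along $H$. Let $c:Z\to Z^+\cup_HZ^-$ be the collapsing map. Fix insertions pulled back from the union, and add the invariants of $Z$ over all classes $\beta$ with a given image $c_*\beta$.

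The degeneration formula expresses this sum as a sum over decorated trees. Each vertex $v$ is assigned to $Z^+$ or $Z^-$ and carries a curve class $\beta_v$, with $\sum\beta_v=c_*\beta$. The given insertions are distributed among the vertices and restricted to the corresponding sides. Each edge joins vertices on opposite sides, and gives a relative insertion at each end. These two insertions have the same contact order, inverse sectors, and classes that run through Poincar\'e dual bases. The term of a decorated tree is the product of the relative invariants at its vertices, times a sign and a positive factor that depends only on the discrete data. An insertion $\pt$ may be placed on a side of our choice.

\section{A vanishing theorem}\label{Sec:vanishing}

\subsection{The target}\label{Sec:target}
Fix a connected positive snc pair $(Y,D_1+\dots+D_q)$, with all $a_i>0$ and ample class $P$. Let $g$ be an automorphism of $Y$ of order $m\ge2$ preserving each $D_i$. The group $G=\langle g\rangle$ acts on $\PP^1$ by $\zeta\mapsto e^{2\pi i/m}\zeta$. It also acts on the stack $Y_r$ obtained by taking an $r$-th root of each $D_i$. Put
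$$Z\ =\ Z_r\ =\ [\,Y_r\times\PP^1/G\,].$$
Let $\cD_1,\dots,\cD_q\subset Z$ be the root divisors, so that $r\cD_i$ is the pullback of $D_i$. Let $\cD_0$ and $\cD_\infty$ be the divisors $\zeta=0$ and $\zeta=\infty$. These two are disjoint, numerically equivalent and nef. We abbreviate $\alpha_i=\alpha_{\cD_i}$. With $i$ running through $1,\dots,q,0,\infty$, we have
\begin{equation}\label{Eq:K}
K_Z=P+\sum b_i\cD_i,\qquad b_i=ra_i-1\ \ (1\le i\le q),\qquad b_0=b_\infty=-1.
\end{equation}

For an effective class put $\|\beta\|=(P+\cD_0)\cdot\beta$. This is the degree for an ample class on the coarse space $(Y\times\PP^1)/G$. Its values therefore lie in a discrete subset of $\QQ_{\ge0}$ independent of $r$, and it vanishes only for $\beta=0$. There is also a constant $C$, independent of $r$, with
\begin{equation}\label{Eq:C}
|\cD_i\cdot\beta|\ \le\ C\|\beta\|/r\qquad(1\le i\le q).
\end{equation}
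The numbers $\cD_i\cdot\beta$ and $\alpha_i$ lie in $\frac1{rm}\ZZ$ for $1\le i\le q$, and in $\frac1m\ZZ$ for $i=0,\infty$.

\subsection{Heavy insertions}
For an insertion $\tau$ and rational numbers $t_i\equiv\alpha_i(\tau)\pmod\ZZ$, define the \emph{weight}
$$w(\tau,t)\ =\ \deg\tau+\sum b_it_i.$$
One should think of $rt_i$ as a contact order along $D_i$, which may be negative.

\begin{definition}
Let $B\ge0$. An insertion $\tau$ is \emph{$B$-heavy} if such numbers can be chosen with
$$t_0=t_\infty=0,\qquad |t_i|\le B/r\ \ (1\le i\le q),\qquad w(\tau,t)\ge1.$$
Otherwise it is \emph{$B$-light}.
\end{definition}

For the rest of this section, $H$ denotes one of the divisors $\cD_1,\dots,\cD_q$, $\cD_0+\cD_\infty$. An \emph{invariant of type $(d,k)$} is an invariant of $Z$, or of one of the pairs $(Z,H)$, with one insertion $\pt$ and $k$ further insertions $\tau_1,\dots,\tau_k$, in an effective class $\beta$ with
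$$\|\beta\|=d>0,\qquad \cD_0\cdot\beta\le1/m.$$
We always take $r>Cd$. Then all contact orders are less than $1$. A relative insertion is therefore the same as an insertion for $Z$ with $\alpha_H\ne0$, and its contact order is $\alpha_H$. There are at most $mCd+2$ relative insertions.

\begin{theorem}\label{Th:vanishing}
Given $d$, $k$ and $B$, the following holds for all sufficiently large $r$. In every nonzero invariant of type $(d,k)$, at least three of the insertions $\tau_1,\dots,\tau_k$ are $B$-light.
\end{theorem}

In particular, invariants of type $(d,2)$ vanish for large $r$. The proof occupies the remainder of this section.

\subsection{Degeneration to the normal cone}
Cut $Z$ along the boundary of a tubular neighborhood of $H$. Up to deformation, the pieces are $(Z,H)$ and $(Q,Q_\infty)$. Here $Q$ is the projective completion of the normal bundle of $H$, with zero section $Q_0$ and section at infinity $Q_\infty$. Let $p:Z\cup Q\to Z$ be the identity on $Z$ and the projection to $H$ on $Q$. Then $p\circ c$ is homotopic to the identity, so the degeneration formula computes individual invariants of $Z$. On $Q$ we have
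\begin{equation}\label{Eq:Q}
K_Q+Q_\infty=p^*(K_Z+H)-Q_0,\qquad p^*H=Q_0-Q_\infty.
\end{equation}
An insertion with $\alpha_H\ne0$ goes to the corresponding sector in $Q_0$. An insertion with $\alpha_H=0$ is pulled back by $p$ and may appear on either side.

Apply the formula to an absolute invariant of type $(d,k)$, with $\pt$ on the side of $Z$. Consider a nonzero term, and let $v_0$ be the vertex carrying $\pt$. All classes $p_*\beta_v$ are effective, and their sum is $\beta$. A vertex on the side of $Z$ with class zero has no edges. Since $\beta\ne0$, there is no such vertex.

The components of the tree with $v_0$ removed will be called \emph{branches}. A branch $T$ has a class $\beta_T=\sum_{v\in T}p_*\beta_v$ and carries some of the $\tau_j$. It determines one relative insertion $\tau_T$ at $v_0$.

\begin{lemma}\label{Lem:branch}
If all the $\tau_j$ carried by $T$ are $B$-heavy, then $\tau_T$ is $B'$-heavy, where $B'=kB+Cd$. This includes the case where $T$ carries none of them.
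\end{lemma}
\begin{proof}
Let $\ell=\alpha_H(\tau_T)$ be the contact order of the edge joining $T$ to $v_0$. Sums over $j$ will run through the insertions carried by $T$.

For a sector $\gamma$ of $H$ we have $\age_\gamma(T_H)+\age_{\gamma^{-1}}(T_H)+\dim H_\gamma=\nu-1$. Hence the insertions $\tau',\tau''$ at the two ends of any edge satisfy
$$\big(e(\tau')-1\big)+\big(e(\tau'')-1\big)=\nu-3.$$
Add the equations \eqref{Eq:dim} for the vertices of $T$. Since $T$ is a tree, the result is
$$e(\tau_T)-1\ =\ \kappa+\sum_j(\deg\tau_j-1),$$
where $\kappa$ is the sum over the vertices of $T$ of the degrees of $K_Z+H$ or $K_Q+Q_\infty$.

Let $z$ be the total degree of $Q_0$ on these vertices. By \eqref{Eq:Q} we have $\kappa=(K_Z+H)\cdot\beta_T-z$. We also have $H\cdot\beta_T=z-\ell$, because the contributions of the edges inside $T$ cancel. Thus $\kappa=K_Z\cdot\beta_T-\ell$. As $\deg\tau_T=e(\tau_T)+\ell$, we obtain
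\begin{equation}\label{Eq:branch}
\deg\tau_T-1\ =\ K_Z\cdot\beta_T+\sum_j(\deg\tau_j-1).
\end{equation}

Let $t^{j}$ be numbers showing that $\tau_j$ is $B$-heavy, and set
$$t_i\ =\ \sum_jt_i^{j}-\cD_i\cdot\beta_T.$$
Add the congruences \eqref{Eq:cong} for $p^*\cO(\cD_i)$ over the vertices of $T$. The ages at the two ends of an edge cancel modulo $\ZZ$, so $t_i\equiv\alpha_i(\tau_T)$. By \eqref{Eq:C} we have $|t_i|\le B'/r$ for $1\le i\le q$.

Next, $t_0=t_\infty=-\cD_0\cdot\beta_T$ is $0$ or $-1/m$. In the second case the sector of $\tau_T$ would lie in both $\cD_0$ and $\cD_\infty$, which is impossible. So $t_0=t_\infty=0$. Finally, \eqref{Eq:K} and \eqref{Eq:branch} give
\[
w(\tau_T,t)-1\ =\ P\cdot\beta_T+\sum_j\big(w(\tau_j,t^j)-1\big)\ \ge\ 0.\qedhere
\]
\end{proof}

Call a tree \emph{principal} if each branch has class zero and carries exactly one $\tau_j$.

\begin{lemma}\label{Lem:principal}
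\begin{enumerate}
\item In a nonzero term whose tree is not principal, the invariant at $v_0$ has type $(d',k')$, where either $d'<d$ and $k'\le k+mCd+2$, or $d'=d$ and $k'<k$.
\item The principal terms vanish unless $\sum_j\alpha_i(\tau_j)=\cD_i\cdot\beta$ for each component $\cD_i$ of $H$. In that case their sum is a nonzero multiple of the invariant of $(Z,H)$ with the same class and the same insertions.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d'=d$ exactly when all branches have class zero. Such a branch is a single vertex on the side of $Q$, with a single edge. Its class is contracted by $p$ and has degree $\ell\in(0,1)$ on both $Q_0$ and $Q_\infty$. By \eqref{Eq:cong} applied to $\cO(Q_0)$, the numbers $\alpha_H(\tau_j)$ on the branch add up to $\ell$ modulo $\ZZ$. So the branch carries at least one $\tau_j$. This proves (1).

In a nonzero principal term it follows that each $\tau_j$ with $\alpha_H\ne0$ lies on its own branch, of contact order $\ell=\alpha_H(\tau_j)$, and that the other insertions lie on $v_0$. This determines the tree and gives the first statement of (2).

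It remains to compute the invariant of such a branch. Write $\tau_j=(\gamma,\delta)$. In a relative stable map for this branch, every nonconstant component meets both ends of a fiber of $Q$, or of an added level of the expanded target. All these points are special. For points on $Q_0$ this is because the contact order is less than $1$, which forces nontrivial isotropy. So each leaf of the dual graph carries one of the two markings, and the curve is a chain. Stability excludes constant components and added levels.

The curve is therefore a sphere with two orbifold points, mapping to a fiber of $Q$ by a monomial. It is determined by a point of $Z_\gamma$, and the relative marking has sector $\gamma^{-1}$. The pullback of $T_Q(-\log Q_\infty)$ is an extension of line bundles of degrees $\ell$ and $0$. On a sphere with two orbifold points such bundles have no $H^1$. The moduli space is thus unobstructed, and both evaluation maps identify its coarse space with that of $Z_\gamma$. So the invariant is a nonzero multiple of the Poincar\'e pairing with $\delta$. Summing over dual bases places $\tau_j$ at $v_0$ as a relative insertion.
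\end{proof}

\subsection{Proof of Theorem \ref{Th:vanishing}}
We use induction on $(d,k)$ in lexicographic order, for all $B$ at once. Take $r>B+Cd$ so large that the theorem holds, with $B'$ in place of $B$, for the finitely many types in Lemma \ref{Lem:principal}(1).

Consider an absolute invariant of type $(d,k)$ with at most two $B$-light insertions, and degenerate along any of the divisors $H$. By Lemma \ref{Lem:branch}, in a nonzero term the invariant at $v_0$ has at most two $B'$-light insertions. By induction, \emph{only principal terms contribute}.

Suppose that this absolute invariant is nonzero. Applying Lemma \ref{Lem:principal}(2) to every $H$ gives
$$\sum_j\alpha_i(\tau_j)=\cD_i\cdot\beta\qquad\text{for all }i.$$
Put $w_j=w(\tau_j,\alpha(\tau_j))$. The insertion $\pt$ has degree $\nu$, so \eqref{Eq:dim} and \eqref{Eq:K} give
\begin{equation}\label{Eq:sum}
\sum_j(w_j-1)\ =\ -2-P\cdot\beta.
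\end{equation}
For $\tau_j=(\gamma,\delta)$ we can write
\begin{equation}\label{Eq:w}
w_j\ =\ |\delta|+\Big(\age_\gamma(T_Z)-\sum_i\alpha_i(\tau_j)\Big)+r\sum_{i=1}^qa_i\alpha_i(\tau_j).
\end{equation}
The middle term is the age on the tangent bundle of the intersection of the $\cD_i$ containing the sector. So all three terms are nonnegative, and $w_j\ge0$.

If $\tau_j$ is $B$-heavy, with numbers $t_i$, then $t_i=\alpha_i(\tau_j)$. This is clear for $i=0,\infty$. For the other $i$, the difference is an integer of absolute value at most $(B+Cd)/r<1$. Hence $w_j\ge1$ for all but at most two $j$.

Now \eqref{Eq:sum} forces $P\cdot\beta=0$, and forces $w_j=0$ for each light insertion. Since $\|\beta\|>0$, we have $\cD_0\cdot\beta=1/m$. Therefore some $\tau_j$ has $\alpha_0(\tau_j)=1/m$. This insertion is light, and its group element maps to a generator of $G$. By \eqref{Eq:w} and $a_i>0$, the equality $w_j=0$ means that this element acts trivially on the tangent space of $Y_r$. Then $g$ is the identity on an open subset of $Y$, a contradiction. This proves the theorem for absolute invariants.

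Given a relative invariant of type $(d,k)$ with at most two $B$-light insertions, take the absolute invariant with the same class and insertions. We have just shown that it is zero, and that it equals the sum of its principal terms. By Lemma \ref{Lem:principal}(2), the relative invariant is zero as well.\qed

\section{Families over a disc}\label{Sec:disc}

\subsection{Statement}
Let $\DD$ be the closed unit disc. By a \emph{continuous family} over $\DD$ we mean the pullback, along a continuous map $\DD\to S^\an$, of an snc family with a relatively ample line bundle. Here $S$ is a Deligne--Mumford stack of finite type. Its fibers are triples $(Y_b,D_b,M_b)$. The \emph{mapping torus} of an automorphism $g$ of a triple $(Y,D,M)$ is the family $(Y\times\RR)/\ZZ$ over the circle, where $\ZZ$ acts on $Y$ through $g$.

\begin{theorem}\label{Th:disc}
Let $(Y,D)$ be a positive snc pair, $M$ an ample line bundle, and $g$ an automorphism of $(Y,D,M)$ of finite order. If the mapping torus of $g$ extends to a continuous family over $\DD$, then $g$ acts trivially on $Y$.
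\end{theorem}

Assume the contrary. As $\DD$ is simply connected, the components of $Y_b$ and of $D_b$ can be labelled over it, and $g$ preserves each component. We may therefore assume that $Y$ is connected and that $g$ has order $m\ge2$ on $Y$. After replacing $M$ by a power, $g$ has order $m$ on $M$ too. We are in the situation of Section \ref{Sec:target}.

\subsection{Smoothing the family}
Since $S$ may be singular, we first replace the continuous family by a smooth family of almost complex manifolds.

\begin{lemma}\label{Lem:smooth}
After replacing $M$ by a power, there is a smooth fiber bundle $W_\DD\to\DD$ with a fiberwise almost complex structure $J$, Hermitian line bundles $M,L_1,\dots,L_q$ with fiberwise unitary connections, and smooth sections $s_i$ of $L_i$, such that:
\begin{enumerate}
\item the Chern form of $M$ tames $J$ on each fiber;
\item on each fiber the $s_i$ are jointly transverse to zero, and $\nabla s_i$ is $J$-linear in a neighborhood of $\{s_i=0\}\subset W_\DD$;
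\item over $\partial\DD$ these data are the mapping torus of $Y$, $M$, $\cO(D_i)$ and the tautological sections, with the Chern connections of $G$-invariant metrics.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M_b$ and all $M_b(D_{i,b})$ are very ample without higher cohomology. Their sections form vector bundles on $\DD$, which are flat with finite holonomy over $\partial\DD$. Choose Hermitian metrics on them that are flat over $\partial\DD$, and unitary trivializations that are smooth there.

This embeds each $Y_b$ in a fixed product of projective spaces, and $\cO(D_{i,b})$ is the restriction of a fixed line bundle $L_i$. Using the tautological sections, we embed $Y_b$ further in the total space of $\bigoplus L_i$. Restrict to $Y_b$ the Fubini--Study metrics, their Chern connections, and the tautological sections $s_i$ of this total space. Then (1)--(3) hold, except that the dependence on $b$ is only continuous.

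The submanifolds $Y_b$ are locally graphs of holomorphic maps, so they vary continuously in the $C^\infty$ topology. Approximate them by a smooth family of real submanifolds, with no change over $\partial\DD$. Transversality is preserved, and the new tangent spaces are as close to complex subspaces as we wish. Let $I$ be the orthogonal projection of the ambient complex structure to these tangent spaces.

The condition $\nabla s_i\circ I=\sqrt{-1}\,\nabla s_i$ holds approximately, and it is affine in $I$. By transversality, the $\nabla s_i$ with $|s_i|$ small are jointly surjective, uniformly in the approximation. Using a partition of unity, we can therefore correct $I$ slightly so that for each $i$ the condition holds exactly near $\{s_i=0\}$. No correction is needed over $\partial\DD$. Then $J=I(-I^2)^{-1/2}$ is an almost complex structure satisfying the same conditions. It is tamed, because taming is an open condition.
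\end{proof}

\subsection{Doubling and taking roots}
Let $A=\{1/2\le|z|\le2\}\subset\PP^1$. Choose a smooth map $f:\PP^1\to\DD$ that equals $z/|z|$ on $A$, for instance by folding the sphere onto the disc. Let $W\to\PP^1$ be the pullback of $W_\DD$. Over $A$ we have
$$W|_A\ =\ (Y\times\tilde A)/G,\qquad \tilde A=\{\zeta:\zeta^m\in A\}.$$

Extend the fiberwise connections to unitary connections on $W$ that are pulled back from $Y$ over $A$. Choose a horizontal distribution that is the product one over $A$ and lies in the kernel of $\nabla s_i$ near $\{s_i=0\}$. This is possible by transversality. Lifting the complex structure of $\PP^1$ to this distribution extends $J$ to $W$. The forms $\nabla s_i$ remain $J$-linear near $\{s_i=0\}$.

Let $\Omega$ be the Chern form of $M$ plus a large multiple of the round area form of $\PP^1$. Then $\Omega$ tames $J$. Fix a section of $W_\DD\to\DD$ avoiding the zeros of the $s_i$, and let $\sigma\in H_2(W)$ be the class of its pullback. Put $\lambda=\int_\sigma\Omega$. None of these choices involves $r$.

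Let $\rho:W_r\to W$ be the orbifold of $r$-th roots of the $(L_i,s_i)$. We also regard $\sigma$ as a class on $W_r$.

\begin{lemma}\label{Lem:root}
For each $r\ge2$ there is a symplectic form $\Omega_r$ on $W_r$, in the class $\rho^*[\Omega]$, such that:
\begin{enumerate}
\item over $A$ it is induced by a product K\"ahler form on $Y_r\times\tilde A$ that is invariant under rotations of $\tilde A$;
\item $(W_r,\Omega_r)$ is deformation equivalent to the K\"ahler product $Y_r\times\PP^1$, and $\sigma$ corresponds to the class of a constant section.
\end{enumerate}
\end{lemma}
\begin{proof}
In local unitary frames write $s_i=z_i$ and $\nabla s_i=dz_i+z_i\theta_i$. The charts of $W_r$ are given by $z_i=w_i^r$. The forms $dw_i+w_i\theta_i/r$ are smooth, and they are of type $(1,0)$ wherever $\rho$ is a local diffeomorphism. Hence $J$ lifts to a smooth almost complex structure on $W_r$.

The function $\varphi=\sum|s_i|^{2/r}$ is smooth on $W_r$. Put $\eta=-d(d\varphi\circ J)$. We have $\rho^*\Omega(v,Jv)\ge0$, with equality only when $d\rho(v)=0$. For such $v\ne0$ we have $\eta(v,Jv)>0$. Indeed, the summands $|w_i|^2$ of $\varphi$ that vanish at the point contribute positive multiples of $|dw_i(v)|^2$. The other summands are locally pulled back from $W$ and contribute nothing. By compactness, $\Omega_r=\rho^*\Omega+\epsilon\eta$ tames $J$ for small $\epsilon>0$. This is the usual argument of Thurston. Statement (1) holds by construction.

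The restrictions of $\Omega_r$ to the fibers are pulled back from $\DD$. Over $\DD$ they extend to a closed form, by the same formula. Deform $f$ to a constant map with value on $\partial\DD$, and pull this closed form back along the deformation. Any two closed forms with the same restrictions to the fibers can be joined linearly. Adding a large multiple of the area form of the base makes all these forms symplectic. This gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{Th:disc}}
Let $C'$ be a constant with $P\cdot\beta\le C'\,M\cdot\beta$ for effective classes on $Y$. By Theorem \ref{Th:vanishing} we can fix $r$ so large that all invariants of $Z_r$ of type $(d,2)$ with $d\le C'\lambda+1/m$ vanish.

Rotation of $\tilde A$ is a locally free Hamiltonian circle action on $W_r|_A$. Make the symplectic cut along the hypersurfaces over $|z|=2/3$ and $|z|=3/2$. The middle piece is $Z_r=[Y_r\times\PP^1/G]$, with a product K\"ahler form and with relative divisor $\cD_0+\cD_\infty$.

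Consider the invariants of $W_r$ with the single insertion $\pt$, in the classes $\beta$ with $c_*\beta=c_*\sigma$. These classes have degree one over $\PP^1$ and area $\lambda$. We compute on $Y_r\times\PP^1$, using Lemma \ref{Lem:root}(2). An effective class of degree one is the sum of $\sigma$ and an effective class on $Y_r$. The latter is zero if the area is $\lambda$. In class $\sigma$ the moduli space consists of constant sections with one marked point, and it is unobstructed. So the sum of these invariants is $1$.

Apply the degeneration formula with $\pt$ on $Z_r$, and take a nonzero term. The degrees of $\cD_0$ on the vertices assigned to $Z_r$ are nonnegative multiples of $1/m$, and they add up to $1/m$. A vertex of degree zero would have no edges. So there is just one vertex on $Z_r$. It has exactly two edges, each of contact order $1/m$, and it carries $\pt$.

All vertices have nonnegative area, and the total area is $\lambda$. The class $\beta_0$ of the vertex on $Z_r$ therefore satisfies $M\cdot\beta_0\le\lambda$, so that
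$$0<\|\beta_0\|\le C'\lambda+1/m.$$
Its relative invariant is a nonzero invariant of type $(\|\beta_0\|,2)$. This contradicts the choice of $r$.\qed

\section{Teichm\"uller spaces}\label{Sec:Teich}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{Th:main}]
Let $(Y,D)\to S$ be a simultaneous log resolution, and let $M$ be as in Lemma \ref{Lem:positive}. An element $g\in\Aut(s)$ acts on $(Y_s,D_s,M_s)$. Its image in $\pi_1(S^\an,s)$ is represented by a loop factoring through $B\langle g\rangle\to S$. The family over this loop is the mapping torus of $g$.

If the loop bounds a disc, then $g$ acts trivially on $Y_s$, by Lemma \ref{Lem:positive} and Theorem \ref{Th:disc}. It then acts trivially on the reduced scheme $X_s$, and so $g=1$.

The stabilizers of the universal covering stack $T$ are the kernels of the maps $\Aut(s)\to\pi_1(S^\an,s)$; see \cite{Noohi}. Thus $T$ is a separated analytic Deligne--Mumford stack with trivial stabilizers, that is, a complex space. The action of $\Gamma$ is proper because $S$ is separated.
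\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:twisted}]
A smooth family of twisted varieties is \'etale locally the product of the base with a quotient $[\bbA^n/\mu_N]$. Its coarse spaces therefore form a locally trivial family of stable varieties with quotient singularities. An automorphism of a smooth twisted variety is determined by its action on the coarse space.

The fundamental group and the stabilizers depend only on the reduced structure, and any disc lies in a connected open substack of finite type. So Proposition \ref{Prop:loctriv} and Theorem \ref{Th:main} show that the stabilizers inject into the fundamental group. We conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:product}]
Let $(X_0,\Delta_0)$ be the common fiber. Since $S'$ is reduced, its map to the moduli stack factors through $B\Aut(X_0,\Delta_0)$. So the family over $S'$ is determined by a homomorphism from $\pi_1(S')$ to this finite group.

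Take a loop in $S'$ with monodromy $g$. The resolution of Proposition \ref{Prop:loctriv}(2), with its line bundle $M$, restricts over this loop to the mapping torus of $g$. The loop bounds a disc in $S$, so $g=1$ by Theorem \ref{Th:disc}.
\end{proof}

\begin{corollary}\label{Cor:finite}
If the group $\Gamma$ in Theorem \ref{Th:main} is residually finite, then $S$ has a finite \'etale cover by an algebraic space.
\end{corollary}
\begin{proof}
The complement of the identity section in the inertia stack of $S$ has finitely many connected components. Each gives a nontrivial conjugacy class in $\Gamma$. Choose a normal subgroup of finite index avoiding these classes. The corresponding cover has trivial stabilizers, and it is algebraic by the Riemann existence theorem.
\end{proof}

\subsection{The hypotheses are needed}
\begin{example}
Equisingularity cannot be dropped. The group $\pi_1(\cM_g)$ is generated by Dehn twists, and each of them bounds a disc transverse to the boundary of $\overline{\cM}_g$. So every automorphism of a stable curve becomes trivial in $\pi_1(\overline{\cM}_g)$.
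\end{example}

\begin{example}
Ampleness of $K_X+\Delta$ cannot be weakened to nefness. Let $S=[(\bbA^2\smallsetminus0)/\GG_m]$ with weights $(2,2)$, which is simply connected. The standard action of $\GG_m$ on $(\PP^1,0+\infty)$ gives an snc family over $S$ with trivial log canonical class on the fibers. Every stabilizer is $\mu_2$, and it acts faithfully on the fiber.
\end{example}

We do not know whether the residual finiteness in Corollary \ref{Cor:finite} can be dropped.

\end{document}
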